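\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat\gamma}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator*{\osc}{osc}

\title{H\"older stability for measurable anisotropic diffusion\\ from power density measurements in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how stably the coefficients of the planar equation $-\nabla\cdot(\gamma\nabla u)+\sigma u=0$ can be recovered from internal functionals $\gamma\nabla u_i\cdot\nabla u_j+\tau u_iu_j$ when the tensor $\gamma$ and the scalars $\sigma,\tau$ are only bounded and measurable. We use five explicit illuminations, the same for every medium, and four for pure power densities. The distance between two media in a metric for $G$-convergence and the distance between their data in $W^{-1,1}$ are shown to be bounded by powers of each other. The constants depend only on the ellipticity bounds and the geometry. No smoothness of the coefficients and no non-degeneracy of the solutions is assumed. H\"older stability in $L^p$ follows for coefficients of bounded variation, or of any fractional regularity.
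\end{abstract}

\section{Introduction}

Ultrasound modulation is meant to give electrical and optical tomography the resolution that they lack. An acoustic wave perturbs the medium, and the resulting change in the boundary measurements reveals a functional of the electric potential, or of the photon density, at interior points \cite{ABCTF,BS}. Both fields are modeled by
\begin{equation}\label{eq:pde}
-\nabla\cdot(\gamma\nabla u)+\sigma u=0\quad\text{in }X,\qquad u|_{\partial X}=g,
\end{equation}
with $X\subset\R^2$ in this paper, $\gamma$ a symmetric uniformly elliptic tensor and $\sigma\ge0$. If $u_i$ is the solution with illumination $g_i$, the functionals are
\begin{equation}\label{eq:H}
H_{ij}=\gamma\nabla u_i\cdot\nabla u_j+\tau u_iu_j .
\end{equation}
In the electrical case $\sigma=\tau=0$ and the $H_{ij}$ are the \emph{power densities}. In the optical case $\tau$ is a constant multiple of $\sigma$, of either sign \cite{BS,BM}. We treat $\tau$ as a third unknown.

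Our objective is a stability theory for this problem in the natural class of bounded measurable coefficients. Monard and Bal ask in \cite[Problem 1.1]{MB2} whether power densities determine such a tensor, and how stably. The second question has practical weight. Anisotropy is usually produced by a microstructure, and measured data are too coarse and too noisy to be differentiated.

Scalar conductivities were reconstructed in \cite{CFGK,BBMT}. The work closest to ours is \cite{MB1}, where a planar tensor is computed from four illuminations and its error is bounded by the $W^{1,\infty}$ error in $H$. That result requires pointwise non-degeneracy conditions, which are verified for smooth $\gamma$ by means of illuminations that depend on $\gamma$. The same paper finds the anisotropy to be very sensitive to noise and leaves absorption open. Higher dimensions are treated in \cite{MB2,MR}, again for smooth tensors, and the loss of one derivative is explained in \cite{BGM}. With absorption, smooth scalar coefficients are recovered locally in \cite{BM}. Jacobians of planar solutions are studied in \cite{AN,AN2,SS}; they can be bounded from below for H\"older continuous $\gamma$, but not for measurable $\gamma$ \cite{AN2}.

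This paper removes both the smoothness and the non-degeneracy assumptions from the planar stability theory. A measurable $\gamma$ cannot be recovered stably in $L^p$, or even as a distribution (section \ref{sec:examples}). What can be recovered is the effective medium, that is, $\gamma$ in the topology of $G$-convergence \cite{Sp,MT}. We prove that the map from the coefficients to the data is H\"older continuous with a H\"older continuous inverse on the whole class, the data being measured in a norm of negative order. Compactness could only turn a uniqueness theorem into an unspecified modulus of continuity; the content of our result is the power law. By contrast, boundary measurements determine a planar tensor only up to a change of variables \cite{ALP}, and their stability is logarithmic at best, even for smooth scalar conductivities \cite{Ma}.

As in \cite{MB2,BU}, we expand the gradients of some solutions in the basis given by two others. The matrix $M$ of this expansion is a derivative in the sense of Bers \cite{Be}. Earlier reconstructions differentiate $M$, which is not possible here. We use its topology instead. The count of critical points in \cite{Al,AM} makes $M$ injective in a strong sense, and a degree argument then forces the solutions of two media with nearby data to be close. The passage from these few solutions to the whole operator is a quantitative form of the corrector method of Murat and Tartar \cite{MT}. It rests on H\"older continuity of gradients in harmonic coordinates, which Owhadi and Zhang \cite{OZ} obtained under a bounded distortion hypothesis that is not available here.

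Section \ref{sec:statement} contains the statements. They are proved in sections \ref{sec:key}--\ref{sec:lemmas}. Two examples are given in section \ref{sec:examples} and conclusions in section \ref{sec:conclu}.

\section{Statement of the main results}\label{sec:statement}

Let $X$ be the image of the unit disc $\D$ under a bi-Lipschitz map of $\overline\D$. For $\kappa\ge1$, let $\M_\kappa$ be the set of measurable triples $(\gamma,\sigma,\tau)$ on $X$ with $\gamma=\gamma^T$ and
\[
\kappa^{-1}|\xi|^2\le\gamma\xi\cdot\xi\le\kappa|\xi|^2\quad(\xi\in\R^2),\qquad 0\le\sigma\le\kappa,\qquad|\tau|\le\kappa .
\]
Fix a Lipschitz map $\omega:\partial X\to\R/2\pi\mathbb Z$ that is monotone, not necessarily strictly, and goes once around the circle. On the disc, $\omega$ may be the polar angle. The illuminations are
\begin{equation}\label{eq:g}
(g_0,g_1,g_2,g_3,g_4)=(1,\ \cos\omega,\ \sin\omega,\ \cos2\omega,\ \sin2\omega),
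\end{equation}
and $H=\{H_{ij}\}_{i,j=0}^4$. Primes refer to a second triple, probed with the same illuminations. Data are compared in the $W^{-1,1}$ norm
\[
\|f\|_*=\sup\Big\{\int_Xf\psi:\ \psi\in C_c^\infty(X),\ |\nabla\psi|\le1\Big\},
\]
with a maximum over the entries for matrices. Tensors are compared through their solutions:
\begin{equation}\label{eq:dG}
d_G(\gamma,\gamma')=\sup\|z-z'\|_{L^2(X)},\qquad -\nabla\cdot(\gamma\nabla z)=-\nabla\cdot(\gamma'\nabla z')=f,\quad z|_{\partial X}=z'|_{\partial X}=g .
\end{equation}
The supremum is over $\|f\|_{L^2(X)}\le1$ and $\|g\|_{C^{0,1}(\partial X)}\le1$. This is a metric, and it induces $G$-convergence \cite{Sp,MT}.

\begin{theorem}[Two-sided H\"older stability]\label{thm:main}
There are $C,\theta>0$, depending only on $\kappa$, $X$ and the Lipschitz constant of $\omega$, with the following property. For any two triples in $\M_\kappa$, the distance
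\[
\Delta=d_G(\gamma,\gamma')+\|\sigma-\sigma'\|_*+\|\tau-\tau'\|_*
\]
satisfies
\begin{equation}\label{eq:main}
\Delta\le C\|H-H'\|_*^{\theta}\qquad\text{and}\qquad\|H-H'\|_*\le C\Delta^\theta .
\end{equation}
\end{theorem}

In particular, $H=H'$ implies that the triples agree almost everywhere. Any amount of a priori regularity, for instance bounded variation, gives stability in strong norms.

\begin{corollary}[Stability in $L^p$]\label{cor:Lp}
Suppose in addition that each coefficient $F$ of the two triples, extended by a constant outside $X$, satisfies $\|F(\cdot+h)-F\|_{L^1(\R^2)}\le\Lambda|h|^s$ for $|h|\le1$, where $0<s\le1$. Then for $1\le p<\infty$,
\[
\|\gamma-\gamma'\|_{L^p(X)}+\|\sigma-\sigma'\|_{L^p(X)}+\|\tau-\tau'\|_{L^p(X)}\le C\|H-H'\|_*^\theta ,
\]
where $C$ and $\theta$ now also depend on $\Lambda,s,p$.
\end{corollary}

\begin{remark}
Any basis of the span of \eqref{eq:g} gives equivalent data, so the illuminations can be taken positive. If $\sigma=\tau=0$ in both media, then $u_0=1$ and $H_{0j}=0$, so four illuminations are used. In that case we may take $\omega=0$ outside a given arc and subtract constants. All four illuminations are then supported in that arc, however short it is.
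\end{remark}

Below, $c,C,\theta$ denote positive constants with the dependence stated in Theorem \ref{thm:main}. They may change from line to line. The exponents $\alpha\in(0,\frac12]$ and $N\in\mathbb N$ have the same dependence, but are fixed. We use the De Giorgi--Nash--Moser and Meyers estimates \cite{GT,Me}: solutions with sources bounded in $L^2$ and boundary values bounded in $C^{0,1}$ are bounded in $C^\alpha(\overline X)$ and in $W^{1,p_0}(X)$ for some $p_0>2$. With Harnack's inequality, they give $c\le u_0\le1$.

\paragraph{Reduction to smooth coefficients on the disc:}
Pulling back by a bi-Lipschitz map preserves the form of \eqref{eq:pde} and \eqref{eq:H}, with $\sigma,\tau,H$ transforming as densities. It changes $\kappa$ and the distances in \eqref{eq:main} by bounded factors. We may thus take $X=\D$ in Theorem \ref{thm:main}. We write $d(x)=1-|x|$.

For the first inequality in \eqref{eq:main}, we may also assume that $\gamma,\sigma,\gamma',\sigma'$ are smooth on $\overline\D$ and that $\omega$ is a smooth diffeomorphism. Indeed, approximate the coefficients almost everywhere within $\M_\kappa$, and $\omega$ uniformly with bounded Lipschitz constants. The solutions converge in $H^1$ and the data in $L^1$, so the inequality passes to the limit. Smoothness is assumed in the rest of this section and in sections \ref{sec:key}, \ref{sec:rigid}, \ref{sec:operator} and \ref{sec:lemmas}. No constant depends on it.

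\paragraph{Geometry of the illuminations:}
Set
\[
\hg=u_0^2\gamma,\qquad P=(u_1,u_2)/u_0,\qquad Q=(u_3,u_4)/u_0 .
\]
The components of $P$ and $Q$ solve $\nabla\cdot(\hg\nabla p)=0$ with boundary values $g_1,\dots,g_4$. We will see that the Jacobian matrix $DP$ is invertible in $\D$, and we define the $2\times2$ matrix $M$ by
\[
DQ=M\,DP .
\]
Thus $q\cdot(Q-M(x)P)$ has a critical point at $x$ for every $q\in\R^2$. The matrix $DP$ can be arbitrarily ill-conditioned, so we measure vectors in norms adapted to each disc $B(x,r)\subset\D$:
\[
|\xi|_{x,r}=\osc_{B(x,r)}\xi\cdot P,\qquad[q]_{x,r}=\osc_{B(x,r)}q\cdot(Q-M(x)P).
\]
Their dual norms are $|\cdot|^*_{x,r}$ and $[\cdot]^*_{x,r}$, and $E_{x,r}$ is the open unit ball of $[\cdot]^*_{x,r}$.

\begin{lemma}\label{lem:geom}
The matrix $DP$ is invertible in $\D$. For $x\in\D$ and $0<r\le d(x)/16$ the following hold.
\begin{enumerate}
\item[(i)] $|M(x)|\le5$. For $y\ne x$, the matrix $M(y)-M(x)$ is invertible and has norm at most $C(|y-x|/d(x))^\alpha$.
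\item[(ii)] $|\xi|_{x,2r}\le C|\xi|_{x,r}$ and $cr^N|\xi|\le|\xi|_{x,r}\le Cr^\alpha|\xi|$. The same holds for $[\cdot]_{x,r}$.
\item[(iii)] If $|y-x|\le r$, then $|(M(y)-M(x))^Tq|_{x,r}\le C[q]_{x,r}$. Equivalently, $[(M(y)-M(x))e]^*_{x,r}\le C|e|^*_{x,r}$ for all $e\in\R^2$.
\item[(iv)] If $e\neq0$ and $|y-x|=r$, then $[(M(y)-M(x))e]^*_{x,r}\ge c|e|^*_{x,r}$. As $y$ runs over this circle, $(M(y)-M(x))e$ has winding number $\iota=\pm1$ about $0$, where $\iota$ does not depend on $x,r,e$. Consequently,
\begin{equation}\label{eq:cover}
\{M(y)e:\ y\in B(x,r)\}\supset M(x)e+c|e|^*_{x,r}E_{x,r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}[Correctors with a rate]\label{lem:corr}
Let $-\nabla\cdot(\hg\nabla z)=f$ and $z|_{\partial\D}=g$, with $\|f\|_{L^2}\le1$ and $\|g\|_{C^{0,1}}\le1$. For each $t\in(0,1)$ there is $\xi\in C_c^\infty(\D;\R^2)$ such that
\[
\|\xi\|_{C^1}\le C/t,\qquad\|\nabla z-DP^T\xi\|_{L^2}\le Ct^\theta .
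\]
\end{lemma}

\paragraph{Comparison of two media:}
Let $\eps\in(0,1)$ be an upper bound for $\|H-H'\|_*$. This is no restriction, since $\Delta$ is bounded. The fields
\[
a=u_0'(P'-P),\qquad b=u_0'(Q'-Q)
\]
are bounded in $C^\alpha(\overline\D)$ and vanish on $\partial\D$. We derive two relations from the data, with $\delta=C\eps^\theta$. The first is
\begin{equation}\label{eq:K1}
\int_\D d\,|R|^2\le\delta,\qquad R:=Db-M\,Da .
\end{equation}
The second holds for all $\xi\in\R^2$ whenever $2s\le d(y)$:
\begin{equation}\label{eq:K2}
\int_{B(y,s)}|\nabla(\xi\cdot a)|^2\le C\int_{B(y,2s)}\big(|\nabla(\xi\cdot P)|^2+|\xi\cdot a|^2\big)+\frac\delta s|\xi|^2 .
\end{equation}
The central step of the paper is that these relations force $a$ to be small.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $a,b:\overline\D\to\R^2$ be smooth in $\D$, zero on $\partial\D$ and of $C^\alpha$ norm at most $C$. If \eqref{eq:K1} and \eqref{eq:K2} hold for some $\delta>0$, then $\|a\|_{L^\infty}\le C\delta^\theta$.
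\end{proposition}

We derive \eqref{eq:K1} and \eqref{eq:K2} in section \ref{sec:key}. Section \ref{sec:stab} proves Proposition \ref{prop:rigid}, Theorem \ref{thm:main} and Corollary \ref{cor:Lp}. The two lemmas are proved in section \ref{sec:lemmas}, independently of the rest.

\section{Proof of the relations \eqref{eq:K1} and \eqref{eq:K2}}\label{sec:key}

\subsection{Setting and preliminaries}

If $\|f\|_{L^1}\le C$ and $\psi\in C^\alpha(\overline\D)$ vanishes on $\partial\D$, then
\begin{equation}\label{eq:weak}
\Big|\int_\D f\psi\Big|\le C\|f\|_*^\alpha\,\|\psi\|_{C^\alpha}.
\end{equation}
To see this, let $\|\psi\|_{C^\alpha}=1$. Contracting the support and mollifying gives $\psi_s\in C_c^\infty(\D)$ with $|\psi-\psi_s|\le Cs^\alpha$ and $|\nabla\psi_s|\le Cs^{\alpha-1}$, and we optimize in $s$. The estimate applies to the entries of $H-H'$, which are bounded in $L^1$.

We combine the solutions with variable coefficients $\bc=(c_0,\dots,c_4)$, which are never differentiated. Put $v(\bc)=\sum c_iu_i$ and $j(\bc)=\sum c_i\nabla u_i$, so that
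\[
H[\bc,\tilde\bc]:=\sum_{i,k}c_i\tilde c_kH_{ik}=\gamma j(\bc)\cdot j(\tilde\bc)+\tau v(\bc)v(\tilde\bc).
\]
Define $v',j',H'[\cdot,\cdot]$ in the same way from the $u_i'$. Set
\[
\phi=b-Ma,\qquad\bc_\xi=(-\xi\cdot P,\ \xi,\ 0),\qquad\bn_q=\big(-q\cdot(Q-MP),\ -M^Tq,\ q\big).
\]
The product rule and $DQ=M\,DP$ give
\begin{equation}\label{eq:table}
\begin{aligned}
v(\bc_\xi)&=0,& j(\bc_\xi)&=u_0DP^T\xi,& v'(\bc_\xi)&=\xi\cdot a,& j'(\bc_\xi)&=Da^T\xi+u_0'DP^T\xi,\\
v(\bn_q)&=0,& j(\bn_q)&=0,& v'(\bn_q)&=q\cdot\phi,& j'(\bn_q)&=R^Tq .
\end{aligned}
\end{equation}

\subsection{Proof of \eqref{eq:K2}}

By \eqref{eq:table}, for constant $\xi$,
\[
H[\bc_\xi,\bc_\xi]\le C|\nabla(\xi\cdot P)|^2,\qquad H'[\bc_\xi,\bc_\xi]\ge c|\nabla(\xi\cdot a)|^2-C|\nabla(\xi\cdot P)|^2-C|\xi\cdot a|^2 .
\]
Multiply by a cutoff that equals $1$ on $B(y,s)$, is supported in $B(y,2s)$ and has gradient at most $C/s$. By \eqref{eq:weak}, the integrals of the two left-hand sides then differ by at most $C\eps^\alpha|\xi|^2/s$. This proves \eqref{eq:K2}.

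\subsection{Proof of \eqref{eq:K1}}\label{sec:K1}

Since $\tau'$ has no sign, we first build a combination that lets us cancel its contribution. The function $1/u_0'$ equals $1$ on $\partial\D$ and solves $-\nabla\cdot(\hg'\nabla(1/u_0'))=\sigma'u_0'$. Let $\xi'$ be the field that Lemma \ref{lem:corr} associates with it in the second medium, and put $\bfm=(1/u_0'-\xi'\cdot P',\ \xi',\ 0)$. Then $j'(\bfm)=u_0'(DP'^T\xi'-\nabla(1/u_0'))$, and so
\begin{equation}\label{eq:m}
v'(\bfm)=1,\qquad\|j'(\bfm)\|_{L^2}\le Ct^\theta,\qquad\|\bfm\|_{C^\alpha}\le C/t .
\end{equation}
For $|q|=1$ let $\tilde\bn=\bn_q-(q\cdot\phi)\bfm$. Then $v'(\tilde\bn)=0$, and \eqref{eq:table} gives
\[
H[\bn_q,\tilde\bn]=0,\qquad H'[\bn_q,\tilde\bn]=\gamma'R^Tq\cdot\big(R^Tq-(q\cdot\phi)j'(\bfm)\big).
\]
The product of an entry of $\bn_q$ and an entry of $\tilde\bn$ is a polynomial in the entries of $M$, with coefficients of $C^\alpha$ norm at most $C/t$. By Lemma \ref{lem:geom}(i), $M$ is bounded and $d(x)|M(y)-M(x)|\le C|y-x|^\alpha$. Hence $d$ times such a product has $C^\alpha$ norm at most $C/t$, and it vanishes on $\partial\D$. From \eqref{eq:weak} and Young's inequality we get
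\[
\int_\D d\,|R^Tq|^2\le C\big(\eps^\alpha/t+t^{2\theta}\big).
\]
The choice $t=\eps^{\alpha/2}$ proves \eqref{eq:K1}.

\section{Stability estimates}\label{sec:stab}

\subsection{Stability of the harmonic coordinates $P$}\label{sec:rigid}

We prove Proposition \ref{prop:rigid}, assuming as we may that $\delta<1$. The map $\phi=b-Ma$ is continuous on $\overline\D$ and satisfies $|\phi|\le Cd^\alpha$. Formally $d\phi\approx-(dM)a$, so by Lemma \ref{lem:geom}(iv) it should have local degree $\iota$ wherever $a$ is not small. Its total degree is zero, and we show that this leaves no room for such points.

We need a variant of Morrey's estimate. Let $r\le d(x)/4$ and let $w$ have $C^\alpha$ seminorm at most $L$. If
\[
\|\nabla w\|_{L^2(B(y,s))}\le A(s/r)^\alpha+L(\delta/s)^{1/2}\qquad\text{for all }y\in B(x,r),\ 0<s\le r,
\]
then
\begin{equation}\label{eq:morrey}
\osc_{B(x,r)}w\le C\big(A+L\delta^{\alpha/2}\big).
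\end{equation}
This is clear if $r\le\delta^{1/2}$. Otherwise, Poincar\'e's inequality bounds the difference of the means of $w$ over $B(y,s)$ and $B(y,s/2)$ by $C\|\nabla w\|_{L^2(B(y,s))}$. It compares the means over $B(y,r)$ and $B(x,r)$ in the same way. Sum over $s=2^{-k}r$ down to $s\approx\delta^{1/2}$, and use the H\"older bound at that last scale. Since $\delta^{1/4}\le\delta^{\alpha/2}$, this gives \eqref{eq:morrey}.

Define $\rho$ by $\rho^N=\delta^{\alpha/2}$. Call $(x,r)$ \emph{admissible} if $\rho\le r\le c_1d(x)$, where $c_1\le3^{-N-2}/16$ is a small constant. For such a pair, Lemma \ref{lem:geom}(ii) gives $\delta^{\alpha/2}|\xi|\le r^N|\xi|\le C|\xi|_{x,r}$, and likewise for $[\cdot]_{x,r}$.

\paragraph{Step 1: local expansion of $\phi$.}
Let $(x,r)$ be admissible and $\lambda=|a(x)|^*_{x,r}$. We claim that
\begin{equation}\label{eq:expand}
\big[\phi(y)-\phi(x)+(M(y)-M(x))a(x)\big]^*_{x,r}\le C(1+r\lambda)\qquad\text{for }|y-x|\le r .
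\end{equation}

Fix $\xi$ and let $O(r)=\osc_{B(x,r)}\xi\cdot a$. For $y\in B(x,r)$ and $s\le r$, the Caccioppoli and De Giorgi estimates give $\|\nabla(\xi\cdot P)\|_{L^2(B(y,2s))}\le C(s/r)^\alpha|\xi|_{x,4r}$. Hence \eqref{eq:K2} and Lemma \ref{lem:geom}(ii) yield
\begin{equation}\label{eq:grada}
\|\nabla(\xi\cdot a)\|_{L^2(B(y,s))}\le C(s/r)^\alpha\Big(|\xi|_{x,r}+r|\xi\cdot a(x)|+rO(3r)\Big)+C|\xi|(\delta/s)^{1/2}.
\end{equation}
By \eqref{eq:morrey}, $O(r)\le C(|\xi|_{x,r}+r|\xi\cdot a(x)|+rO(3r))$. The same inequality holds at the radii $3r,\dots,3^Nr$. Apply it $N$ times, starting from $3r$. The last term is then at most $Cr^NO(3^{N+1}r)\le Cr^N|\xi|\le C|\xi|_{x,r}$. Since $|\xi\cdot a(x)|\le\lambda|\xi|_{x,r}$, we obtain
\begin{equation}\label{eq:osca}
O(3r)\le C(1+r\lambda)|\xi|_{x,r}.
\end{equation}
The large bracket in \eqref{eq:grada} therefore obeys the same bound.

Now fix $q$ and put $\Psi=q\cdot(b-M(x)a)$ and $\xi(y)=(M(y)-M(x))^Tq$. Then
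\[
\nabla\Psi(y)=R(y)^Tq+Da(y)^T\xi(y),
\]
and $|\xi(y)|_{x,r}\le C[q]_{x,r}$ on $B(x,2r)$ by Lemma \ref{lem:geom}(ii),(iii). Choose an Auerbach basis $e_1,e_2$ for $|\cdot|_{x,r}$. This means that $|e_i|_{x,r}=1$ and that the coordinates of any vector are bounded by its norm. Then $|e_i|\le Cr^{-N}$, and on $B(x,2r)$,
\[
|\nabla\Psi|\le|q||R|+C[q]_{x,r}\big(|\nabla(e_1\cdot a)|+|\nabla(e_2\cdot a)|\big).
\]
By \eqref{eq:K1}, $\|R\|_{L^2(B(y,s))}\le(\delta/s)^{1/2}$ for $y\in B(x,r)$ and $s\le r$. With \eqref{eq:grada}, this shows that \eqref{eq:morrey} applies to $\Psi$ with $A=C(1+r\lambda)[q]_{x,r}$ and $L=Cr^{-N}[q]_{x,r}$. Thus $\osc_{B(x,r)}\Psi\le C(1+r\lambda)[q]_{x,r}$. Finally,
\[
q\cdot\big(\phi(y)-\phi(x)+(M(y)-M(x))a(x)\big)=\Psi(y)-\Psi(x)-\xi(y)\cdot(a(y)-a(x)).
\]
By \eqref{eq:osca}, the last term is also at most $C(1+r\lambda)[q]_{x,r}$. This proves \eqref{eq:expand}.

\paragraph{Step 2: a dichotomy.}
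Fix $c_1$ so small and $\lambda_0\geq1$ so large that, for $r\le c_1$ and $\lambda\ge\lambda_0$, the right-hand side of \eqref{eq:expand} is at most half of the lower bound $c\lambda$ in Lemma \ref{lem:geom}(iv). For an admissible pair there are two cases.

If $\lambda\ge\lambda_0$, then $[\phi-\phi(x)]^*_{x,r}\ge c\lambda/2$ on $\partial B(x,r)$. On this circle, $\phi-\phi(x)$ is homotopic in $\R^2\setminus\{0\}$ to $-(M-M(x))a(x)$. Therefore
\begin{equation}\label{eq:good}
\phi(x)\notin\phi(\partial B(x,r)),\qquad\deg\big(\phi,B(x,r),\phi(x)\big)=\iota,\qquad\phi(B(x,r))\supset\phi(x)+cE_{x,r}.
\end{equation}
If $\lambda<\lambda_0$, then \eqref{eq:expand} and Lemma \ref{lem:geom}(iii) give
\begin{equation}\label{eq:bad}
\phi(B(x,r))\subset\phi(x)+CE_{x,r}.
\end{equation}

\paragraph{Step 3: the exceptional set has a small image.}
Let
\[
\Sigma=\{x\in\overline\D:\ c_1d(x)<2\rho\},\qquad S=\{x\in\D\setminus\Sigma:\ |a(x)|^*_{x,2\rho}<\lambda_0\}.
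\]
The set $\phi(\Sigma)$ lies in a disc of radius $C\rho^\alpha$. Let $\{x_k\}$ be a maximal $2\rho$-separated subset of $S$. The discs $B(x_k,2\rho)$ cover $S$. By \eqref{eq:bad} and Lemma \ref{lem:geom}(ii), the area of $\phi(S)$ is at most $C\sum_k|E_{x_k,\rho}|$.

To bound this sum, fix a unit vector $e$. By Lemma \ref{lem:geom}(i), the map $y\mapsto M(y)e$ is injective and bounded. The images of the disjoint discs $B(x_k,\rho)$ are therefore disjoint subsets of a fixed disc. Since $|e|^*_{x_k,\rho}\ge c\rho^{-\alpha}$, the $k$-th image contains a translate of $c\rho^{-\alpha}E_{x_k,\rho}$, by \eqref{eq:cover}. Hence $\sum_k|E_{x_k,\rho}|\le C\rho^{2\alpha}$, and
\begin{equation}\label{eq:area}
|\phi(\Sigma\cup S)|\le C\rho^{2\alpha}.
\end{equation}

\paragraph{Step 4: every value of $\phi$ is taken on the exceptional set.}
Suppose that $w\in\phi(\D)\setminus\phi(\Sigma\cup S)$. Then $w\ne0$, because $\partial\D\subset\Sigma$. Let $Z=\phi^{-1}(w)$. The norm $|\cdot|^*_{x,r}$ is non-increasing in $r$, so \eqref{eq:good} holds for every $x\in Z$ and every $r\in[\rho,2\rho]$. In particular, no two points of $Z$ are at a distance in $[\rho,2\rho]$.

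It follows that $|x-y|<\rho$ is an equivalence relation on $Z$. Choose representatives $y_1,\dots,y_n$ of its classes, where $n\ge1$. The discs $B(y_i,\rho)$ are disjoint and cover $Z$. By additivity of the degree,
\[
\deg(\phi,\D,w)=\sum_{i=1}^n\deg\big(\phi,B(y_i,\rho),w\big)=n\iota\ne0 .
\]
But $\phi=0$ on $\partial\D$, so this degree is zero. The contradiction and \eqref{eq:area} show that $|\phi(\D)|\le C\rho^{2\alpha}$.

\paragraph{Step 5: conclusion.}
Let $a(x)\ne0$ and $r=c_2|a(x)|^{1/\alpha}$. Since $|a(x)|\le Cd(x)^\alpha$, a small constant $c_2$ ensures both $r\le c_1d(x)$ and $|a(x)|^*_{x,r}\ge cr^{-\alpha}|a(x)|\ge\lambda_0$. If $r<\rho$, then $|a(x)|\le C\rho^\alpha$. Otherwise \eqref{eq:good} applies. The set $E_{x,r}$ contains a disc of radius $cr^N$, so Step 4 gives $r^N\le C\rho^\alpha$. In both cases $|a(x)|\le C\rho^{\alpha^2/N}$, which proves Proposition \ref{prop:rigid}.\qed

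\medskip
Together with section \ref{sec:key}, the proposition gives
\begin{equation}\label{eq:P}
\|P-P'\|_{L^\infty}\le C\eps^\theta .
\end{equation}

\begin{remark}
So far only the ellipticity of the tensor in \eqref{eq:H} has been used. Thus \eqref{eq:P} remains true if the data of each medium are multiplied by an unknown measurable coupling factor with values in $[\kappa^{-1},\kappa]$.
\end{remark}

\subsection{Stability of $(\gamma,\sigma,\tau)$}\label{sec:operator}

We now prove the first inequality in \eqref{eq:main}.

\paragraph{The tensor $\hg$:}
Let $z,f,g,\xi$ be as in Lemma \ref{lem:corr}, and let $z'$ solve the same problem with $\hg'$. Put $\bc=(-\xi\cdot P,\xi,0)$, $\bc'=(-\xi\cdot P',\xi,0)$ and $\be=(1,0,0,0,0)$. By \eqref{eq:table},
\[
H[\bc,\bc]=\hg DP^T\xi\cdot DP^T\xi,\qquad H[\be,\bc]=\hg\nabla\log u_0\cdot DP^T\xi ,
\]
and $H'[\bc',\bc']$, $H'[\be,\bc']$ are given by the same formulas with $\hg',P',u_0'$. Take for $t$ a power of $\eps$ with an exponent so small that $t^{-2}(\eps^\alpha+\|P-P'\|_{L^\infty})\le C\eps^\theta$. Then \eqref{eq:weak} and the $L^1$ bound on $H'$ give
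\begin{equation}\label{eq:comb}
\Big|\int H[\bc,\bc]-\int H'[\bc',\bc']\Big|+\Big|\int H[\be,\bc]-\int H'[\be,\bc']\Big|\le C\eps^\theta .
\end{equation}
The function $\zeta=z+\xi\cdot(P'-P)$ has boundary values $g$ and satisfies
\[
\nabla\zeta-DP'^T\xi=(\nabla z-DP^T\xi)+D\xi^T(P'-P).
\]
Both $\nabla\zeta-DP'^T\xi$ and $\zeta-z$ are thus $O(\eps^\theta)$ in $L^2$. Let $J(w)=\int(\hg\nabla w\cdot\nabla w-2fw)$, and define $J'$ with $\hg'$. Since $z'$ minimizes $J'$, we get from \eqref{eq:comb}
\[
J'(z')\le J'(\zeta)\le J(z)+C\eps^\theta .
\]
Exchanging the two media gives $J(z)\le J'(z')+C\eps^\theta$. Hence $\int\hg'\nabla(\zeta-z')\cdot\nabla(\zeta-z')=J'(\zeta)-J'(z')\le C\eps^\theta$, and
\begin{equation}\label{eq:z}
\|z-z'\|_{L^2}+\|\nabla z'-DP'^T\xi\|_{L^2}\le C\eps^\theta .
\end{equation}

\paragraph{The solution $u_0$:}
Take $g=0$. Since $\log u_0\in H_0^1$,
\[
\int f\log u_0=\int\hg\nabla z\cdot\nabla\log u_0=\int H[\be,\bc]+O(\eps^\theta).
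\]
By \eqref{eq:z} we also have $\int f\log u_0'=\int H'[\be,\bc']+O(\eps^\theta)$. So \eqref{eq:comb} gives $\|\log u_0-\log u_0'\|_{L^2}\le C\eps^\theta$. Interpolating with the $C^\alpha$ bound, we obtain
\begin{equation}\label{eq:u0}
\|u_0-u_0'\|_{L^\infty}\le C\eps^\theta .
\end{equation}

\paragraph{The coefficient $\sigma$:}
Let $L=-\nabla\cdot\gamma\nabla+\sigma$, and define $d_L$ as in \eqref{eq:dG} with the operators $L,L'$. We have $L(u_0z)=f$ exactly when $-\nabla\cdot(\hg\nabla z)=u_0f$. Thus \eqref{eq:z} and \eqref{eq:u0} give $d_L\le C\eps^\theta$. With inverses taken under zero boundary conditions, $L^{-1}\sigma=1-u_0$, so that
\[
L^{-1}(\sigma-\sigma')=(u_0'-u_0)+(L'^{-1}-L^{-1})\sigma' .
\]
Therefore
\[
\|\sigma-\sigma'\|_*^2\le C\|\sigma-\sigma'\|_{H^{-1}}^2\le C\int(\sigma-\sigma')\,L^{-1}(\sigma-\sigma')\le C\eps^\theta .
\]

\paragraph{The tensor $\gamma$:}
For any two triples in $\M_\kappa$, smooth or not,
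\begin{equation}\label{eq:transfer}
d_G\le C\big(d_L+\|\sigma-\sigma'\|_*^\alpha\big),\qquad d_L\le C\big(d_G+\|\sigma-\sigma'\|_*^\alpha\big).
\end{equation}
To prove the first inequality, let $z,z'$ be as in \eqref{eq:dG}. Then $Lz=f+\sigma z$. The solution $y$ of $L'y=f+\sigma z$ with boundary values $g$ satisfies $\|y-z\|_{L^2}\le Cd_L$, and
\[
-\nabla\cdot\gamma'\nabla(y-z')=(\sigma-\sigma')z+\sigma'(z-y).
\]
Test this against the solution $w\in H_0^1$ of $-\nabla\cdot(\gamma'\nabla w)=h$, where $\|h\|_{L^2}\le1$, and apply \eqref{eq:weak} with $\psi=zw$. This bounds $\|y-z'\|_{L^2}$ as required. The second inequality is proved in the same way, with the zeroth order term moved to the right-hand side. In particular, $d_G\le C\eps^\theta$.

\paragraph{The coefficient $\tau$:}
For the field $\bfm$ of section \ref{sec:K1} we have $v(\bfm)=u_0/u_0'+u_0\xi'\cdot(P-P')$. If $t$ is a power of $\eps$ with a small exponent, then \eqref{eq:P} and \eqref{eq:u0} give $v(\bfm)=1+O(\eps^\theta)$ uniformly. Let $\psi\ge0$ be $1$-Lipschitz and zero on $\partial\D$. By \eqref{eq:weak} and \eqref{eq:m},
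\[
\int\psi\tau\le\int\psi H[\bfm,\bfm]+C\eps^\theta\le\int\psi H'[\bfm,\bfm]+C\eps^\theta\le\int\psi\tau'+C\eps^\theta .
\]
Exchanging the media, and splitting a test function into its positive and negative parts, gives $\|\tau-\tau'\|_*\le C\eps^\theta$. The first inequality in \eqref{eq:main} is proved.

\subsection{The converse estimate}

Let $g$ be a combination of the $g_i$ with coefficients at most $1$ in absolute value, and let $u,u'$ be the corresponding solutions of \eqref{eq:pde}. By \eqref{eq:transfer}, $\|u-u'\|_{L^2}\le C\Delta^\alpha$. Put $\mathcal E=\gamma\nabla u\cdot\nabla u+\sigma u^2$. The functional of $u$ is $\mathcal E+(\tau-\sigma)u^2$. By \eqref{eq:weak} and polarization, it suffices to show that $\|\mathcal E-\mathcal E'\|_*\le C\Delta^\theta$.

Let $G$ and $G'$ be the inverses of $-\nabla\cdot\gamma\nabla$ and $-\nabla\cdot\gamma'\nabla$ under zero boundary conditions. Let $w$ solve $\nabla\cdot(\gamma\nabla w)=0$ with boundary values $g^2$, and define $w'$ likewise, so that $\|w-w'\|_{L^2}\le C\Delta$. Since $\nabla\cdot\gamma\nabla(u^2)=2\mathcal E$,
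\begin{equation}\label{eq:energy}
2\int\mathcal E\,Gf=\int f\,(w-u^2)\qquad\text{for }f\in L^2,
\end{equation}
and the same holds with primes.

Given $\psi\in C_c^\infty$ with $|\nabla\psi|\le1$, let $\psi_t\in H_0^1$ solve $\psi_t-t\nabla\cdot(\gamma\nabla\psi_t)=\psi$. The maximum principle gives $|\psi_t|\le C$, and the energy estimate gives $\|\psi-\psi_t\|_{L^2}\le Ct^{1/2}$. Thus $\psi_t=Gf$ with $\|f\|_{L^2}\le Ct^{-1/2}$. Interpolating between $L^2$ and $L^\infty$, for $2\le q<\infty$ we get
\[
\|\psi-Gf\|_{L^q}\le Ct^{1/q},\qquad\|Gf-G'f\|_{L^q}\le Ct^{-1/2}\Delta^{2/q}.
\]
By Meyers' estimate, $\mathcal E$ and $\mathcal E'$ are bounded in the dual of $L^q$ for some such $q$. With \eqref{eq:energy}, this yields $|\int\psi(\mathcal E-\mathcal E')|\le Ct^{1/q}+Ct^{-1/2}\Delta^\theta$. Taking for $t$ a small power of $\Delta$ completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Stability in $L^p$}

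We prove Corollary \ref{cor:Lp}, working on $X$. Let $\gamma_t$ be the mollification of $\gamma$ at scale $t$, so that $\|\gamma-\gamma_t\|_{L^2(X)}\le Ct^{s/2}$. For $\psi\in C_c^\infty(X)$ with $\|\psi\|_{C^2}\le1$, put $f=-\nabla\cdot(\gamma_t\nabla\psi)$. Then $\|f\|_{L^2}\le C/t$ and $\|\nabla(Gf-\psi)\|_{L^2}\le Ct^{s/2}$. So $\int f\psi$ and $\int fGf$ both equal $\int\gamma\nabla\psi\cdot\nabla\psi+O(t^{s/2})$. The variational principle for $G'$ gives
\[
\int\gamma'\nabla\psi\cdot\nabla\psi\ge2\int f\psi-\int fG'f\ge\int\gamma\nabla\psi\cdot\nabla\psi-C\big(t^{s/2}+t^{-2}\Delta\big).
\]
By symmetry and a choice of $t$, we have $|\int(\gamma-\gamma')\nabla\psi\cdot\nabla\psi|\le C\Delta^\theta\|\psi\|_{C^2}^2$ for all $\psi\in C_c^\infty(X)$.

Fix $\eta_0\in C_c^\infty(\D)$ with $\int\eta_0^2=1$. For $B(x_0,r)\subset X$ and $r<1$, let $\eta=r^{-1}\eta_0((\cdot-x_0)/r)$. Apply the last inequality to $\eta\cos(r^{-2}e\cdot x)$ and $\eta\sin(r^{-2}e\cdot x)$, where $|e|=1$, and add the results. The cross terms cancel, and we obtain
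\[
\Big|\int\eta^2(\gamma-\gamma')e\cdot e\Big|\le C\big(r^2+r^{-6}\Delta^\theta\big).
\]
Directly from the definition of $\|\cdot\|_*$, the averages of $\sigma-\sigma'$ and $\tau-\tau'$ against $\eta^2$ are at most $Cr^{-3}\Delta$. Each coefficient is within $Cr^s$ of its local average in $L^1$, and the points within distance $r$ of $\partial X$ have measure at most $Cr$. All three differences are therefore bounded in $L^1(X)$ by $C(r^s+r^{-6}\Delta^\theta)$. We optimize in $r$, interpolate with $L^\infty$ and apply Theorem \ref{thm:main}.\qed

\section{Proof of Lemmas \ref{lem:geom} and \ref{lem:corr}}\label{sec:lemmas}

In this section a \emph{solution} is a solution of $\nabla\cdot(\hg\nabla p)=0$. Let $\mathcal P$ be the set of functions $p=q\cdot Q-\xi\cdot P$ with $(q,\xi)\ne0$. We use three classical facts.
\begin{enumerate}
\item[(F1)] The critical points of a non-constant solution are isolated and have finite multiplicity \cite{HW}. If its boundary values on $\partial\D$ have $n$ local maxima, then the total multiplicity of its critical points in $\D$ is at most $n-1$ \cite{Al}.
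\item[(F2)] Let $p$ be a non-constant solution in a disc $B$, and let $\nabla\tilde p$ be the rotation of $\hg\nabla p$ by $\pi/2$. Then $\Phi=p+i\tilde p$ is $K$-quasiregular, where $K$ depends only on the ellipticity of $\hg$. It factors as $\Phi=F\circ\chi$, where $F$ is holomorphic and $\chi:B\to\D$ is $K$-quasiconformal and sends the center to $0$. Critical points of $p$ of multiplicity $m$ are the points where $\Phi$ has local degree $m+1$, and correspond to zeros of $F'$ of order $m$ \cite{AM}. When $B$ is rescaled to $\D$, the maps $\chi^{\pm1}$ satisfy a H\"older bound on $\overline\D$ that depends only on $K$ (Mori's theorem; see \cite{AIM}).
\item[(F3)] If $F$ is holomorphic in $\D$, vanishes at $0$ and takes each value at most twice, then $|F(z)|\le C(|F'(0)|+|F''(0)|)(1-|z|)^{-4}$ (Cartwright's theorem; see \cite[Chapter 2]{Ha}).
\end{enumerate}

\paragraph{Counting critical points:}
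The boundary values of $p\in\mathcal P$ are $T\circ\omega$, where
\[
T(s)=|q|\cos(2s-s_1)-|\xi|\cos(s-s_2)
\]
for some $s_1,s_2$. This function has at most two local maxima. By (F1), $p$ has at most one critical point, and that point is simple. If $|\xi|\ge5|q|$, then $T'$ can vanish only on the two arcs where $|\sin(s-s_2)|\le2/5$, and $T''\ne0$ on these arcs. In that case $T$ has one local maximum and $p$ has no critical point.

Taking $q=0$ shows that $DP$ is invertible. Since $q\cdot(Q-M(x)P)$ has a critical point at $x$, we get $|M(x)^Tq|\le5|q|$. If $(M(y)-M(x))^Tq=0$ with $y\ne x$ and $q\ne0$, this function would have a second critical point at $y$. This proves (i), except for the H\"older bound.

\paragraph{Doubling:}
Let $p\in\mathcal P$. Each vertical line meets the curve $\Phi|_{\partial\D}$ at most four times, so this curve winds at most twice about any point. By the argument principle, and because $\Phi$ is open, $\Phi$ takes each value at most twice in $\D$.

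Apply (F2) to $\Phi-\Phi(x)$ on $B(x,r_0)$, where $r_0\le d(x)$, and let $0<t<1$. By Mori's theorem, $\chi(B(x,r_0/8))\supset B(0,t_0)$ and $\chi(B(x,tr_0))\subset B(0,t_1)$, with $t_0,t_1\in(0,1)$ depending only on $K$ and $t$. Since $|F'(0)|+|F''(0)|\le C\sup_{B(0,t_0)}|\operatorname{Re}F|$, fact (F3) gives
\begin{equation}\label{eq:double}
\osc_{B(x,tr_0)}p\le C_t\osc_{B(x,r_0/8)}p .
\end{equation}
This contains the doubling inequalities in (ii). The upper bounds in (ii) follow from the $C^\alpha$ estimate and $|M|\le5$.

For the lower bounds, we pass from $B(x,r)$ to $B(0,1/2)$ by at most $C\log(1/r)$ applications of \eqref{eq:double} with $t=1/2$. First increase the radius to $d(x)/2$. Then move the center towards $0$ in steps $x\to x^+$ of length at most $d(x)/4$, using $B(x^+,d(x^+)/8)\subset B(x,d(x)/2)$. This gives $\osc_{B(x,r)}p\ge cr^N\osc_{B(0,1/2)}p$. As $\omega$ is onto, $\osc_{\partial\D}p\ge c|(q,\xi)|$. By the $C^\alpha$ estimate, half of this oscillation is attained in $B(0,t)$ for some fixed $t<1$. One more use of \eqref{eq:double} gives $\osc_{B(0,1/2)}p\ge c|(q,\xi)|$, and (ii) is proved.

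\paragraph{Persistence of critical points:}
There is $c_*>0$ with the following property. Let $p\in\mathcal P$ and $r\le d(x)/16$, and let $k$ be a solution in $B(x,4r)$ with $\osc_{B(x,4r)}k\le c_*\osc_{B(x,r)}p$.
\begin{enumerate}
\item[(A)] If $p$ has no critical point in $\D$, then $p+k$ has none in $B(x,2r)$.
\item[(B)] If $\nabla p(x)=0$, then $p+k$ has exactly one critical point in $B(x,2r)$, and it lies in $B(x,r/2)$.
\end{enumerate}
Suppose not, and take counterexamples with $c_*\to0$, the tensor and $\omega$ being allowed to vary. Rescale them so that $x=0$, $r=1$, $\osc_{B(0,1)}p_n=1$ and $p_n(0)=k_n(0)=0$. By \eqref{eq:double}, the $p_n$ are bounded on $B(0,4)$, while $k_n\to0$ there. Let $\Phi_n$ and $\Phi_n^\sharp$ be the maps of (F2) for $p_n$ and $p_n+k_n$, normalized to vanish at $0$. Their holomorphic factors have bounded real parts, and their quasiconformal factors form a compact family. Along a subsequence, all these factors converge locally uniformly. Fact (F2) for $k_n$ shows that $\Phi_n^\sharp-\Phi_n\to0$ locally uniformly. So both sequences have the same limit $\Phi$, which is not constant.

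By Hurwitz's theorem for the derivatives of the holomorphic factors, the critical points of $p_n$ and those of $p_n+k_n$ both converge locally to the branch points of $\Phi$, with the total multiplicity preserved near each branch point. The branch points and their multiplicities are determined by the local degree of $\Phi$, and do not depend on the factorization. From the sequence $p_n$ we see that $\Phi$ has no branch point in case (A), and a single simple one, at $0$, in case (B). The conclusion then holds for $p_n+k_n$ when $n$ is large, a contradiction.

\paragraph{Proof of (iii) and (iv):}
Let $q\neq0$, $0<|y-x|\le r$, $\xi=(M(y)-M(x))^Tq$ and $p=q\cdot(Q-M(x)P)$. The function $p-\xi\cdot P$ has a critical point at $y$. By (A), it is not a small perturbation of $-\xi\cdot P$, so $c_*|\xi|_{x,r}\le[q]_{x,4r}\le C[q]_{x,r}$. If $|y-x|=r$, then by (B) it is not a small perturbation of $p$ either, so $c_*[q]_{x,r}\le|\xi|_{x,4r}\le C|\xi|_{x,r}$. Passing to adjoints gives (iii) and the lower bound in (iv).

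The map $y\mapsto M(y)e$ is continuous and injective, so the winding number in (iv) is $\pm1$. It is constant because the parameters $(x,r,e)$ form a connected set. The loop avoids the convex set $c|e|^*_{x,r}E_{x,r}$ and winds around each of its points, which gives \eqref{eq:cover}.

\paragraph{H\"older continuity of $M$:}
Fix unit vectors $q,e$, and let $m=q\cdot Me$ and $O(r)=\osc_{B(x,r)}m$. Let $r\le d(x)/40$ and $y\in B(x,r)$. By (iii) and (ii),
\[
O(r)\le\osc_{B(y,2r)}m\le C[q]_{y,r}|e|^*_{y,r}.
\]
By \eqref{eq:cover}, $\sup_{B(y,r)}m\ge m(y)+c[q]_{y,r}|e|^*_{y,r}\ge m(y)+cO(r)$. Taking the supremum over $y$ gives $O(2r)\ge(1+c)O(r)$. Since $m$ is bounded, iteration yields $O(r)\le C(r/d(x))^\alpha$, after decreasing $\alpha$ once and for all. Lemma \ref{lem:geom} is proved.\qed

\paragraph{Proof of Lemma \ref{lem:corr}:}
Let $r\le d(x)/16$, let $h$ be a solution in $B(x,4r)$ with oscillation at most $1$, and define $\mu_h$ by $\nabla h=DP^T\mu_h$. We claim that
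\begin{equation}\label{eq:mu}
|\mu_h(x)|\le Cr^{-N},\qquad|\mu_h(y)-\mu_h(x)|\le Cr^{-N}(|y-x|/r)^\alpha\quad\text{for }|y-x|\le r .
\end{equation}
The function $k=h-\mu_h(x)\cdot P$ has a critical point at $x$. By (A), $|\mu_h(x)|_{x,r}\le C$. This gives the first bound, and also $\osc_{B(x,4r)}k\le C$. For $y\ne x$, choose $q$ with $(M(y)-M(x))^Tq=\mu_h(y)-\mu_h(x)$. Then $q\cdot(Q-M(x)P)-k$ has critical points at both $x$ and $y$. By (B), $[q]_{x,r}\le C$, so $|q|\le Cr^{-N}$. The second bound now follows from (i).

Let $r$ be small. Take a standard partition of unity $\{\eta_j\}$ subordinate to the discs $B(x_j,r)$, $x_j\in r\mathbb Z^2$, and keep the indices for which $d(x_j)\ge20r$. Let $h_j$ be the solution in $B_j=B(x_j,5r)$ that equals $z$ on $\partial B_j$. Then $|h_j|\le C$ and $\|\nabla(z-h_j)\|_{L^2(B_j)}\le Cr\|f\|_{L^2(B_j)}$. By \eqref{eq:mu}, the field $\xi^0=\sum\eta_j\mu_{h_j}$ has $C^\alpha$ norm at most $Cr^{-N-1}$. Moreover,
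\[
\nabla z-DP^T\xi^0=\Big(1-\sum\eta_j\Big)\nabla z+\sum\eta_j\nabla(z-h_j).
\]
The first term is supported in $\{d\le21r\}$, so its $L^2$ norm is at most $Cr^\theta$ by Meyers' estimate. The second has norm at most $Cr$, because the $B_j$ have bounded overlap. Let $\xi$ be the mollification of $\xi^0$ at scale $r^{(N+2)/\alpha}$. Then $|\xi-\xi^0|\le Cr$, and $\|\xi\|_{C^1}$ is bounded by a power of $1/r$. Since $\|DP\|_{L^2}\le C$, the lemma follows on taking for $r$ a small multiple of a suitable power of $t$.\qed

\section{Examples}\label{sec:examples}

\paragraph{Failure of stability in linear norms.}
Take $X=\D$, $\gamma=I$ and $\sigma=\tau=0$. Fix a nonzero $\eta\in C_c^\infty(0,1)$ with $|\eta|\le1$. In polar coordinates, the maps
\[
F_n(r,s)=\big(r,\ s+n^{-1}\eta(r)\sin nr\big)
\]
preserve area and equal the identity outside a compact annulus. For large $n$, the tensors $\gamma_n=(DF_nDF_n^T)\circ F_n^{-1}$ are elliptic with $\kappa=3$. Their solutions are $u_i\circ F_n^{-1}$, and their data $H\circ F_n^{-1}$ converge uniformly to $H$. However, $\operatorname{tr}\gamma_n$ converges weakly to $2+r^2\eta^2/2$, so $\gamma_n$ does not tend to $I$ even as a distribution. Thus $d_G$ cannot be replaced by a norm of $\gamma-\gamma'$ in Theorem \ref{thm:main}, and Corollary \ref{cor:Lp} needs an a priori assumption.

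\paragraph{Coarse and noisy data.}
Let $X$ be the unit square, divided into pixels of side $h\le1/2$. Suppose that we observe only the mean of each $H_{ij}$ on each pixel, with centered errors of variance at most $\nu^2$ that are independent from pixel to pixel. Call the resulting piecewise constant data $H^{\rm obs}$. Averaging changes $H$ by at most $Ch$ in $\|\cdot\|_*$, since $H$ is bounded in $L^1$. The indicator function of a pixel has squared $H^{-1}$ norm at most $Ch^4\log(1/h)$. Therefore
\[
\mathbb E\|H^{\rm obs}-H\|_*\le C(1+\nu)\,h\sqrt{\log(1/h)} .
\]
Select, measurably, a triple in $\M_\kappa$ whose functionals minimize the $\|\cdot\|_*$ distance to $H^{\rm obs}$ up to $h$. By Theorem \ref{thm:main}, its distance $\Delta$ to the true triple satisfies
\[
\mathbb E\Delta\le C\big((1+\nu)\,h\sqrt{\log(1/h)}\big)^\theta .
\]
The effective medium is thus recovered at a polynomial rate, uniformly over all microstructures, although the noise per pixel does not decrease.

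\section{Conclusions}\label{sec:conclu}

In two dimensions, five explicit illuminations make the functionals \eqref{eq:H} a bi-H\"older parameterization of all bounded measurable media, when the tensor is measured by $G$-convergence and everything else is measured weakly. This answers the stability question of \cite[Problem 1.1]{MB2} in the plane, up to the value of the exponent, and covers the absorption term left open in \cite{MB1}. It also explains the sensitivity to noise observed in \cite{MB1}: pointwise values of the anisotropy are unstable, but its effect on solutions is not.

The exponent $\theta$ is not explicit, because the constant $c_*$ comes from a compactness argument. We do not claim that the number of illuminations is minimal, and we do not propose an efficient algorithm for the minimization in section \ref{sec:examples}. The count of critical points and the degree argument are two-dimensional, and the paper makes no claim in higher dimensions.

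\end{document}
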